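\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Glog}{\mathbf G_{\log}}
\newcommand{\Gm}{\mathbf G_{\mathrm m}}
\newcommand{\Log}{\mathbf{Log}}
\newcommand{\OO}{\mathcal O}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\NN}{\mathbf N}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\gp}{\mathrm{gp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Vector bundles on weakly convex Olsson cones, by contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

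\begin{abstract}
Battistella, Carocci, and Wise classified the vector bundles on a universally surjective, weakly convex Olsson cone and computed their cohomology. We give a short proof of their theorem. Adjoining one large element to a logarithmic structure contracts a logarithmic torus to a point without changing any underlying scheme. Hence quasicoherent sheaves on a weakly convex cone are graded modules over an explicit ring, and the classification can be read off at a fixed point. The same ring gives an elementary construction of charts for Olsson fans that are representable over Olsson's stack.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Locally free sheaves on weakly convex cones}
Let $S$ be a fine, saturated logarithmic scheme. A weakly convex Olsson cone $\sigma$ over $S$ is cut out of a tropical torus by finitely many linear inequalities with constant terms in $\bar M_S^{\gp}$. It may contain lines, so in general it is only a sheaf on logarithmic schemes, and not an algebraic stack. Cones are subject to a saturation condition; without it one speaks of \emph{precones} (Definition~\ref{def:cone}).

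A \emph{linear function} on $\sigma$ is a section $\lambda$ of $\bar M_\sigma^{\gp}$, and a \emph{constant} is a section of $\bar M_S^{\gp}$. Each linear function determines an invertible sheaf $\OO_\sigma(\lambda)$. Our purpose is to give a simple proof of the classification of locally free sheaves by Battistella, Carocci, and Wise \cite[Theorems~1.3 and~1.4]{BCW}. Their two statements are contained in the following one.

\begin{theorem}\label{thm:main}
Let $S$ be a fine, saturated logarithmic scheme and $\pi\colon\sigma\to S$ a universally surjective, weakly convex Olsson precone.
\begin{enumerate}[label=(\roman*)]
\item\label{it:split} Every locally free sheaf on $\sigma$ is, strict \'etale locally on $S$, of the form $\bigoplus_i\OO_\sigma(\lambda_i)$. Near each geometric point of $S$, the linear functions $\lambda_i$ are unique up to order and addition of constants.
\item\label{it:sections} For every linear function $\lambda$ and every invertible sheaf $N$ on $S$, the natural map
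\[
\varinjlim_{\mu\le\lambda}N(\mu)\longrightarrow\pi_*\bigl(\pi^*N(\lambda)\bigr)
\]
is an isomorphism.
\item\label{it:vanish} For every quasicoherent sheaf $\Ecal$ on $\sigma$ and every $n>0$, we have $\mathrm R^n\pi_*\Ecal=0$.
\end{enumerate}
\end{theorem}

The colimit in~\ref{it:sections} is indexed by the sheaf of constants $\mu\le\lambda$. Thus its stalks are colimits over germs of constants.

The proof rests on one observation. A section $g$ of $M_U^{\gp}$ need not lie in $M_U$. However, we can adjoin an element $t$, mapping to zero in $\OO_U$, so large that $tg$ lies in the enlarged logarithmic structure. Then $g=tg/t$ is pulled back from the origin of $\mathbf A^2$. Quasicoherent sheaves do not notice the enlargement, because the underlying scheme has not changed. Consequently a logarithmic torus has the same quasicoherent sheaves as its base (Proposition~\ref{prop:contract}).

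Locally on $S$, the precone $\sigma$ is the quotient, by a diagonalizable group, of a logarithmic torus over an affine scheme $\Spec C$. Its quasicoherent sheaves are therefore graded $C$-modules (Proposition~\ref{prop:graded}), and each part of the theorem follows in a few lines. The only outside ingredients are the existence of charts, Gordan's lemma, faithfully flat descent, and the vanishing of quasicoherent cohomology on affine schemes.

\subsection{\'Etale sheaves and charts}
The ring $C$ also gives a short proof of the two results on \'etale sheaves in the same paper \cite[Theorems~1.1 and~1.2]{BCW}, in the following form. This is not used for Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:etale}
Let $S$ be a fine, saturated logarithmic scheme.
\begin{enumerate}[label=(\roman*)]
\item\label{it:exact} If $\pi\colon\sigma\to S$ is a universally surjective Olsson cone, then $\pi_*$ is exact on \'etale sheaves of abelian groups, so its higher derived functors on that category vanish.
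\item\label{it:charts} An Olsson fan over $S$ that is representable over Olsson's stack $\Log_S$ has a strict \'etale cover by Olsson cones.
\end{enumerate}
\end{theorem}

We do not need the quasiseparation assumed in the proof in \cite[\S3.2]{BCW}. On the other hand, we have made surjectivity and representability explicit. Section~\ref{sec:examples} shows that neither can be omitted.

\subsection{History}
Over a field with trivial logarithmic structure, and for strictly convex $\sigma$, Theorem~\ref{thm:main}~\ref{it:split} is due to Klyachko \cite[Proposition~2.1.1]{Klyachko}; see also \cite[Proposition~2.2]{Payne}. The method is to lift a homogeneous basis from the closed orbit. It is a form of the equivariant Nakayama lemma of Bass and Haboush \cite{BH}, and Au, Huang, and Walker applied it to monoid algebras over arbitrary rings \cite{AHW}. Our last step is this same argument.

Relative cones, and their presentation as quotient stacks, originate in Olsson's work \cite{Olsson}. Weakly convex cones were introduced in \cite{BCW}, where the classification is obtained in three stages. Strictly convex cones are treated by graded modules and good moduli spaces. Tropical tori are treated by descent from the category of all cones surjecting onto them, which involves a \v Cech spectral sequence and a comparison of splittings on fiber products. The two cases are then combined by trivializing a torsor, using a vanishing theorem for \'etale sheaves that is proved by Tannaka duality and Artin approximation.

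From \cite{BCW} we keep the graded ring of a strictly convex cone and the calculation of its graded pieces. The idea of mapping a cone onto a tropical torus is also theirs. What we add is that the vertex of a single such cone suffices, and this makes the three stages into one. The formal pattern, contracting a category by a zigzag of natural transformations, is familiar from Quillen \cite[\S1]{Quillen}. For the logarithmic multiplicative group itself, see \cite{Kato,RW}.

Proposition~\ref{prop:stalk}, on which Theorem~\ref{thm:etale} depends, is a statement in the style of Luna's fundamental lemma. Far more general results of that kind appear in \cite[\S3]{AHR} and \cite{Rydh}; we do not use them.

\section{Logarithmic tori}

\subsection{Conventions}
All logarithmic schemes are fine and saturated, and carry the strict \'etale topology. We write $\underline U$ for the scheme underlying $U$ and $\varepsilon\colon M_U\to\OO_U$ for its logarithmic structure. The monoid $M_U$ is written multiplicatively and $\bar M_U=M_U/\OO_U^*$ additively. The inequality $\alpha\le\beta$ in $\bar M_U^{\gp}$ means $\beta-\alpha\in\bar M_U$.

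The lifts of a section $\alpha$ of $\bar M_U^{\gp}$ to $M_U^{\gp}$ form an $\OO_U^*$-torsor, and $\OO_U(\alpha)$ is the sheaf of equivariant maps from this torsor to $\OO_U$. Evaluation at a lift of $\alpha$ trivializes $\OO_U(\alpha)$. If $\alpha\le\beta$, then $\varepsilon$ defines a section of $\OO_U(\beta-\alpha)$, hence a map $\OO_U(\alpha)\to\OO_U(\beta)$.

Let $Y$ be a sheaf on logarithmic schemes. Sheaves on $Y$, and their cohomology, refer to the site of logarithmic schemes over $Y$. A \emph{quasicoherent sheaf} $\Ecal$ on $Y$ consists of a quasicoherent sheaf $\Ecal_U$ on $\underline U$ for each $U\to Y$, with compatible isomorphisms $\phi^*\Ecal_{U_2}\simeq\Ecal_{U_1}$ for the morphisms $\phi\colon U_1\to U_2$ over $Y$. It is \emph{locally free} if each $\Ecal_U$ is locally free of finite rank.

\subsection{The contraction}
Set $\Glog(U)=\Gamma(U,M_U^{\gp})$. Fix a logarithmic scheme $V$, and let $Y=V\times\Glog^r$.

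Let $V^\dagger$ be the scheme $\underline V$, with the logarithmic structure obtained by freely adjoining to $M_V$ generators $t,e_1,\dots,e_r$ that map to zero in $\OO_V$. The sections $e_i/t$ define a morphism $V^\dagger\to Y$.

Now consider any morphism $U\to Y$, with coordinates $g_1,\dots,g_r\in\Gamma(U,M_U^{\gp})$. Define
\[
M'=\langle M_U,\ t,\ tg_1,\dots,tg_r\rangle^{\mathrm{sat}}\ \subset\ M_U^{\gp}\times t^{\ZZ},
\]
the saturation of the sheaf of monoids with the indicated generators. Its sections have nonnegative degree in $t$, and those of degree zero form $M_U$. Extending $\varepsilon$ by zero in positive degrees therefore makes $M'$ a logarithmic structure. Put $U'=(\underline U,M')$.

\begin{lemma}
The logarithmic structure $M'$ is fine and saturated.
\end{lemma}

\begin{proof}
Locally there are a fine, saturated chart $H\to M_U$ and elements $h_i\in H^{\gp}$ that map to the $g_i$ up to units. The monoid $H'=\langle H,t,th_1,\dots,th_r\rangle^{\mathrm{sat}}$ is finitely generated by Gordan's lemma, and maps to $M'$. At a geometric point $u$, the elements of $H'$ that become units form a face $F$ of $H$, and $H/F=\bar M_{U,u}$. Saturation commutes with the quotient by $F$, so $H'/F=\bar M'_u$. Thus $H'$ is a chart for $M'$.
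\end{proof}

The inclusion $M_U\subset M'$ and the assignments $t\mapsto t$, $e_i\mapsto tg_i$ give two morphisms over $Y$:
\begin{equation}\label{eq:zigzag}
U\longleftarrow U'\longrightarrow V^\dagger .
\end{equation}
Both are natural in $U\to Y$, since no choices were made. On underlying schemes, the first is the identity and the second is the given map $f\colon\underline U\to\underline V$.

\begin{proposition}\label{prop:contract}
Let $V$ be a logarithmic scheme and $Y=V\times\Glog^r$.
\begin{enumerate}[label=(\roman*)]
\item\label{it:equiv} Pullback is an equivalence from quasicoherent sheaves on $\underline V$ to quasicoherent sheaves on $Y$, and likewise for locally free sheaves.
\item\label{it:acyclic} If $\underline V$ is affine and $\Ecal$ is quasicoherent on $Y$, then $H^n(Y,\Ecal)=0$ for $n>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For quasicoherent $\Ecal$, diagram~\eqref{eq:zigzag} gives isomorphisms
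\[
\Ecal_U\simeq\Ecal_{U'}\simeq f^*\Ecal_{V^\dagger},
\]
natural in $U$ and $\Ecal$. So $\Ecal$ is the pullback of $\Ecal_{V^\dagger}$. Conversely, pulling back a sheaf from $\underline V$ and evaluating on $V^\dagger$ returns that sheaf. This proves~\ref{it:equiv}.

For any abelian sheaf $F$ on $Y$, put $F'(U)=F(U')$. The construction $U\mapsto U'$ identifies the small \'etale sites of $U$ and $U'$, so $F'$ is a sheaf and $F\mapsto F'$ is exact. The first arrow of~\eqref{eq:zigzag} gives a map $F\to F'$. The second shows that on global sections this map factors as
\[
\Gamma(Y,F)\to\Gamma(V^\dagger,F)\to\Gamma(Y,F').
\]
Derived functors are universal $\delta$-functors, so the map induced by $F\to F'$ on cohomology factors in the same way:
\[
H^n(Y,F)\to H^n(V^\dagger,F)\to H^n(Y,F').
\]
If $F$ is quasicoherent, then $F\to F'$ is an isomorphism. If moreover $\underline V$ is affine and $n>0$, the middle group is zero. This proves~\ref{it:acyclic}.
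\end{proof}

\begin{remark}
Take for $V$ a point. Then $V^\dagger$ is the origin of $\mathbf A^{r+1}$. The map $\mathbf A^{r+1}\to\Glog^r$ with coordinates $e_i/t$ factors through $\mathbf P^r$ away from the origin, but it is defined at the origin too. One may think of $U'\to V^\dagger$ as approaching the origin in the direction $(1:g_1:\dots:g_r)$.
\end{remark}

\section{Weakly convex cones as quotients}\label{sec:cones}

\subsection{Charts}
We recall the objects studied in \cite[\S3]{BCW}.

\begin{definition}\label{def:cone}
Let $\bar M_S\to R$ be a homomorphism of \'etale sheaves of sharp, saturated monoids. Assume that it is locally the pushout, in that category, of a homomorphism $P_0\to Q_0$ of fine, saturated, sharp monoids along a map $P_0\to\bar M_S$. Let $R^{\mathrm a}\supset R^{\gp}$ be a sheaf of abelian groups such that $R^{\mathrm a}/R^{\gp}$, the character group of the lineality space, is locally isomorphic to $\ZZ^r$.

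The associated \emph{weakly convex Olsson precone} $\sigma$ sends $U\to S$ to the set of homomorphisms $R^{\mathrm a}|_U\to\bar M_U^{\gp}$ that carry $R$ into $\bar M_U$ and are compatible with the maps from $\bar M_S$. It is a \emph{cone} if $P_0\to Q_0$ can be chosen saturated, meaning that its pushouts along maps to saturated monoids are integral and saturated. The words ``weakly convex'' are dropped when $R^{\mathrm a}=R^{\gp}$.

We call $\sigma$ \emph{universally surjective} if, for every $S'\to S$, each point of $S'$ lies in the image of some $U\to S'$ with $\sigma(U)\neq\varnothing$.
\end{definition}

Fix a geometric point $s\colon\Spec k\to S$. To \emph{shrink} $S$ will mean to replace it by an affine \'etale neighborhood of $s$. Put
\[
P=\bar M_{S,s},\qquad Q=R_s,\qquad L=R^{\mathrm a}_s .
\]
After shrinking, $\underline S=\Spec A$ and there is a chart $c\colon P\to M_S$ inducing the identity of $\bar M_{S,s}$ \cite[Proposition~2.1]{Olsson}. Shrinking again, $P_0\to\bar M_S$ factors through $\bar c\colon P\to\bar M_S$, so that $R$ is the pushout of $P\to Q$. We may also lift a basis of $R^{\mathrm a}/R^{\gp}$ to $R^{\mathrm a}$. Then $L=Q^{\gp}\oplus\ZZ^r$ is a lattice and
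\begin{equation}\label{eq:sigma}
\sigma(U)=\bigl\{f\colon L\to\Gamma(U,\bar M_U^{\gp})\ \big|\ f(Q)\subset\Gamma(U,\bar M_U),\ f|_P=\bar c\bigr\}.
\end{equation}

\begin{lemma}\label{lem:exact}
If $\sigma$ is universally surjective, then $P^{\gp}\to L$ is injective and $Q\cap P^{\gp}=P$.
\end{lemma}

\begin{proof}
Suppose $p\in P^{\gp}$ maps into $Q$. A homomorphism $v\colon P\to\NN$ with $v^{-1}(0)=0$ defines a map to $S$ from the standard logarithmic point over $k$. By hypothesis, there is a nonempty $U$ over this logarithmic point with an element $f\in\sigma(U)$. In a stalk of $\bar M_U$, the image $\delta$ of $1\in\NN$ is nonzero, and $v(p)\delta=f(p)\ge0$. Hence $v(p)\ge0$. These $v$ are all the interior lattice points of the cone dual to $P$, so $p\in P$. If $p$ maps to zero, then $\pm p\in P$, so $p=0$.
\end{proof}

From now on we assume the conclusion of Lemma~\ref{lem:exact}. Universal surjectivity will not be used in any other way.

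\subsection{A torsor and a fixed point}
Define
\[
\Lambda=L/P^{\gp},\qquad D=\Spec\ZZ[\Lambda],\qquad C=A\otimes_{\ZZ[P]}\ZZ[Q].
\]
Grade $C$ by $\Lambda$, giving the monomial $x^q$ the degree $[q]$. Since $Q\cap P^{\gp}=P$, we have
\[
C_0=A .
\]
Let $V$ be $\Spec C$ with the logarithmic structure defined by $Q$. A map $U\to V$ over $S$ is a homomorphism $Q\to\Gamma(U,M_U)$ extending $c$. So $Y=V\times\Glog^r$ is described by removing the bars from~\eqref{eq:sigma}:
\[
Y(U)=\bigl\{\tilde f\colon L\to\Gamma(U,M_U^{\gp})\ \big|\ \tilde f(Q)\subset\Gamma(U,M_U),\ \tilde f|_P=c\bigr\}.
\]
The group $D=\Hom(\Lambda,\Gm)$ acts on $Y$ by multiplication and on $V$ through the grading, and $Y\to V$ is equivariant. Reduction modulo units gives a map $\rho\colon Y\to\sigma$.

\begin{lemma}\label{lem:torsor}
For every $U\to\sigma$, the fiber product $Y_U=Y\times_\sigma U$ is an fppf $D$-torsor over $\underline U$, with the logarithmic structure pulled back from $U$.
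\end{lemma}

\begin{proof}
Since $L$ is free, $f\in\sigma(U)$ lifts locally to some $\tilde f_0\colon L\to M_U^{\gp}$. Over any $U$-logarithmic scheme, the lifts of $f$ are the products $\chi\tilde f_0$ with $\chi\colon L\to\Gm$. Such a lift belongs to $Y$ exactly when $\chi|_P=c/\tilde f_0|_P$. So $Y_U\to U$ is locally a base change of the $D$-torsor $\Hom(L,\Gm)\to\Hom(P^{\gp},\Gm)$.
\end{proof}

Let $z\colon C\to k$ be the geometric point of $V$ over $s$ at which $x^q$ vanishes for every $q\ne0$. It exists because $Q$ is sharp and $\varepsilon(c(p))$ vanishes at $s$ for $p\neq0$. All homogeneous elements of nonzero degree vanish at $z$.

\begin{lemma}\label{lem:open}
A $D$-invariant open subset of $V$ containing $z$ becomes all of $V$ after shrinking $S$.
\end{lemma}

\begin{proof}
Let $I$ be an ideal defining the complement, and choose $b=\sum_\alpha b_\alpha\in I$ with $b(z)\ne0$. By invariance, the coaction $C\to C[\Lambda]$ sends $b$ to an element that is nilpotent in $(C/I)[\Lambda]$. After replacing $b$ by a power, this element is zero, which means that every $b_\alpha$ lies in $I$. Now $b_0\in A$ and $b_0(s)=b(z)\neq0$. Invert $b_0$.
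\end{proof}

\subsection{Linear functions}
By~\eqref{eq:sigma}, each element of $L$ is a linear function on $\sigma$. We check that locally there are no others.

\begin{lemma}\label{lem:linear}
We have $(\pi_*\bar M_\sigma^{\gp})_s=L$ and $(\pi_*\bar M_\sigma)_s=Q$.
\end{lemma}

\begin{proof}
The stalk of $\bar M_{V^\dagger}$ at $z$ is $Q\oplus\NN^{r+1}$. Its associated group is $L\oplus\ZZ t$, where the basis of $\ZZ^r\subset L$ is $e_1-t,\dots,e_r-t$. The stalk meets $L$ in $Q$. So it remains only to show that every linear function $\ell$ comes from $L$ after shrinking $S$.

Write the germ of $\ell|_{V^\dagger}$ at $z$ as $\lambda+nt$ with $\lambda\in L$. The substitutions $t\mapsto t^2$ and $e_i\mapsto te_i$ in $M_{V^\dagger}$ define an endomorphism of $V^\dagger$ over $Y$. It fixes $\ell$ and $\lambda$ and doubles $nt$, so $n=0$. The locus in $V^\dagger$ where $\ell=\lambda$ is thus an open neighborhood of $z$. It is invariant, because the action of $D$ on $Y$ lifts to $V^\dagger$ by rescaling the $e_i$. By Lemma~\ref{lem:open}, we may assume $\ell=\lambda$ on $V^\dagger$.

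Since $\bar M_U^{\gp}\to\bar M_{U'}^{\gp}$ is injective, \eqref{eq:zigzag} gives $\ell=\lambda$ on every $U$ over $Y$. By Lemma~\ref{lem:torsor}, the same holds on every $U$ over $\sigma$.
\end{proof}

\section{Quasicoherent sheaves on weakly convex cones}

We keep the notation of Section~\ref{sec:cones}. All constructions there commute with shrinking $S$.

\subsection{Graded modules}
For $\lambda\in L$, let $C(\lambda)$ be the free graded $C$-module with one generator in degree $-[\lambda]$.

\begin{proposition}\label{prop:graded}
Quasicoherent sheaves $\Ecal$ on $\sigma$ are equivalent to $\Lambda$-graded $C$-modules $E$. Locally free sheaves correspond to finitely generated projective modules, and $\OO_\sigma(\lambda)$ corresponds to $C(\lambda)$. Moreover, $H^0(\sigma,\Ecal)=E_0$ and $H^n(\sigma,\Ecal)=0$ for $n>0$.
\end{proposition}

\begin{proof}
Faithfully flat descent along the torsors $Y_U\to U$ identifies quasicoherent sheaves on $\sigma$ with $D$-equivariant quasicoherent sheaves on $Y$. Proposition~\ref{prop:contract}~\ref{it:equiv}, applied to $V$, $D\times V$, and $D\times D\times V$, identifies these with $D$-equivariant quasicoherent sheaves on $\Spec C$, that is, with graded $C$-modules. Both steps respect local freeness. On $Y$, the sheaf $\OO(\lambda)$ is trivialized by evaluation at the universal lift $\tilde f(\lambda)$, which has weight $[\lambda]$. It therefore corresponds to $C(\lambda)$. Also $H^0(\sigma,\Ecal)=\Hom(\OO_\sigma,\Ecal)=E_0$.

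Each $Y_U\to U$ is strict and affine, so $\mathrm R^n\rho_*\rho^*\Ecal=0$ for $n>0$. The action of $D$ grades $\rho_*\rho^*\Ecal$, and the part of degree zero is $\Ecal$. Hence $H^n(\sigma,\Ecal)$ is a direct summand of
\[
H^n(\sigma,\rho_*\rho^*\Ecal)=H^n(Y,\rho^*\Ecal),
\]
which vanishes for $n>0$ by Proposition~\ref{prop:contract}~\ref{it:acyclic}.
\end{proof}

\subsection{Vector bundles and their sections}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It is enough to work near the arbitrary geometric point $s$. By Lemma~\ref{lem:linear}, germs of linear functions are the elements of $L$, ordered by $Q$.

\ref{it:split} Let $E$ be the graded module of a locally free sheaf. Homogeneous elements generate $E$, so we can choose some whose images form a basis of the fiber $E\otimes_Ck$ at $z$. They define a graded map
\[
\bigoplus_i C(\lambda_i)\longrightarrow E
\]
between vector bundles on $\Spec C$. The locus where it is an isomorphism is open, is invariant, and contains $z$. By Lemma~\ref{lem:open}, the map is an isomorphism after shrinking $S$. In any such decomposition, the classes $-[\lambda_i]\in L/P^{\gp}$ are the degrees of the graded vector space $E\otimes_Ck$, counted with multiplicity. This gives uniqueness.

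\ref{it:sections} We may assume $N=\OO_S$. Then
\[
H^0(\sigma,\OO_\sigma(\lambda))=C_{[\lambda]}=A\otimes_{\ZZ[P]}\ZZ\bigl[Q\cap(\lambda+P^{\gp})\bigr].
\]
This $A$-module has generators $x^{\lambda-\mu}$, for $\mu\in P^{\gp}$ with $\mu\le\lambda$, and relations
\[
x^{\lambda-(\mu-p)}=\varepsilon(c(p))\,x^{\lambda-\mu}\qquad(p\in P).
\]
Trivialize $\OO_S(\mu)$ by $c(\mu)$. The map $\OO_S(\mu)\to\pi_*\OO_\sigma(\lambda)$ sends $1$ to $x^{\lambda-\mu}$, and $\OO_S(\mu-p)\to\OO_S(\mu)$ is multiplication by $\varepsilon(c(p))$. So these generators and relations also present the colimit. Passing to the stalk at $s$ proves the claim.

\ref{it:vanish} By Proposition~\ref{prop:graded}, higher cohomology vanishes over every sufficiently small affine \'etale neighborhood of $s$.
\end{proof}

\section{\'Etale sheaves on Olsson cones}

Let $\sigma$ now be an Olsson cone, still satisfying the conclusion of Lemma~\ref{lem:exact} at $s$. Then $r=0$, the homomorphism $P\to Q$ is saturated, and $\sigma=[V/D]$ by Lemma~\ref{lem:torsor}. An \emph{\'etale sheaf} on $\sigma$ is a sheaf on its small \'etale site, or equivalently an \'etale morphism $F\to\sigma$ representable by algebraic spaces. No separation condition is imposed.

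\subsection{The stalk at the fixed point}

\begin{lemma}\label{lem:torsionfree}
The group $\Lambda$ is torsion-free.
\end{lemma}

\begin{proof}
Suppose $\lambda\in Q^{\gp}$ and $n\lambda=p\in P^{\gp}$ with $n>0$. The pushout of $Q$ along $P\subset\frac1nP$ is saturated, so it contains the torsion element $\lambda-p/n$ of its associated group. Write $\lambda-p/n=q+p'/n$ with $q\in Q$ and $p'\in P$. Multiplying by $n$ gives $nq+p'=0$ in $Q$, so $q=0$. Reducing modulo $\frac1nP^{\gp}$ gives $[\lambda]=0$.
\end{proof}

\begin{proposition}\label{prop:stalk}
For every \'etale sheaf $F$ on $\sigma$, the map $(\pi_*F)_s\to F_z$ is bijective.
\end{proposition}

\begin{proof}
Sections of \'etale sheaves on affine schemes commute with filtered colimits of rings. Applying this to $V$ and $D\times V$, we may assume that $A$ is strictly henselian with residue field $k$. Let $C^h$ be the henselization of $C$ at $z$, and put $W=\Spec C^h$. Then $F_z=\Gamma(W,F)$.

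We claim that the flat, affine map $W\to\sigma$ has nonempty, connected geometric fibers. Granting this, a section of $F$ over $W$ is constant on each geometric fiber. Its two pullbacks to $W\times_\sigma W$ then have the same stalks, so they agree. The proposition follows by faithfully flat descent for sections of \'etale sheaves \cite[VIII, 9.1]{SGA4}.

A geometric fiber of $V\to\sigma$ is a trivial $D$-torsor over an algebraically closed field $K$, and its map to $V$ is given by a graded homomorphism $C\to K[\Lambda]$. The corresponding fiber of $W$ is the spectrum of $C^h\otimes_CK[\Lambda]$. By Lemma~\ref{lem:torsionfree}, the kernel of $C\to K[\Lambda]$ is a homogeneous prime. It is contained in $\ker z$, because homogeneous elements outside $\ker z$ are units of $A$. So the fiber is nonempty.

Let $B$ be the integral closure of $C$ in $K[\Lambda]$. Integral closure commutes with \'etale base change \cite[Tag~03GE]{Stacks}, so every idempotent of $C^h\otimes_CK[\Lambda]$ lies in $C^h\otimes_CB$. It suffices to show that the latter ring is local. As it is integral over $C^h$, its maximal ideals correspond to the primes of $B\otimes_Ck$.

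The integral closure in an extension of rings graded by a lattice is graded \cite[Theorem~2.3.2]{HS}. An element $b\in B_\alpha$ satisfies an equation
\[
b^m+a_1b^{m-1}+\dots+a_m=0,\qquad a_i\in C_{i\alpha}.
\]
If $\alpha\neq0$, then each $i\alpha$ is nonzero, so $a_i(z)=0$ and $b$ is nilpotent in $B\otimes_Ck$. Thus, modulo nilpotents, $B\otimes_Ck$ is a quotient of $B_0\otimes_Ak$. But $B_0\subset K$ is a domain integral over the henselian local ring $A$, hence is local. So $B_0\otimes_Ak$ has only one prime, and the claim follows.
\end{proof}

\subsection{Charts for Olsson fans}
An \emph{Olsson fan} is an algebraic stack $\Sigma$ with a fine, saturated logarithmic structure, saturated over $S$, whose classifying map to $\Log_S$ is \'etale. Morphisms over $\Log_S$ are the same as strict morphisms over $S$. Olsson cones are \'etale over $\Log_S$ by \cite[Corollary~5.25]{Olsson}.

\begin{proof}[Proof of Theorem~\ref{thm:etale}]
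Part~\ref{it:exact} follows from Proposition~\ref{prop:stalk}, because $F\mapsto F_z$ is exact.

For~\ref{it:charts}, let $\xi$ be a geometric point of the fan $\Sigma$, with the induced logarithmic structure, and let $s$ be its image in $S$. The homomorphism $P=\bar M_{S,s}\to Q=\bar M_{\Sigma,\xi}$ is local and saturated. A local, integral homomorphism is exact \cite[Proposition~I.2.11]{Tsuji}, so the conclusion of Lemma~\ref{lem:exact} holds with $L=Q^{\gp}$. Shrink $S$ and define a cone $\sigma$ by~\eqref{eq:sigma}.

The identity of $Q$ gives a strict map $\xi\to\sigma$. Its underlying point is $z$, since a lift to $V$ kills every $x^q$ with $q\ne0$. Hence $\xi$ defines an element of $F_z$, where $F$ is the \'etale sheaf $\sigma\times_{\Log_S}\Sigma$. By Proposition~\ref{prop:stalk}, this element extends to a section of $F$ after shrinking $S$. The section is a strict morphism $\sigma\to\Sigma$ whose image contains $\xi$. It is \'etale because both stacks are \'etale over $\Log_S$.
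\end{proof}

\subsection{Two counterexamples}\label{sec:examples}

\begin{example}
Let $S=\mathbf A^1_{\mathbf C}$ with its toric logarithmic structure, and let $R=0$. The resulting Olsson cone is the open immersion $\pi\colon\Gm\to\mathbf A^1$, and $\mathrm R^1\pi_*(\ZZ/2)$ is nonzero at the origin. So Theorem~\ref{thm:etale}~\ref{it:exact} needs surjectivity.
\end{example}

\begin{example}
Let $S=\Spec\mathbf C$ with trivial logarithmic structure, and let $\mathcal A=[\mathbf A^1/\Gm]$ be the cone with $Q=\NN$. Let $\Sigma\to\mathcal A$ be the $\mu_2$-gerbe of square roots of $\OO_{\mathcal A}(1)$, with the logarithmic structure pulled back from $\mathcal A$. It is quasiseparated and \'etale over $\Log_S$, but not representable over it. Suppose a strict map from a cone met the closed point of $\Sigma$. Restricting to a ray would give a strict map $\mathcal A\to\Sigma$, hence a square root of $\OO_{\mathcal A}(1)$. By Theorem~\ref{thm:main}~\ref{it:split}, there is none. So Theorem~\ref{thm:etale}~\ref{it:charts} fails if representability is dropped.
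\end{example}

\end{document}
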